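# Cyclic properties of asymptotically non-vanishing bilateral weighted shifts

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A Hilbert space operator is called cyclic if the orbit of some vector spans a dense subspace. Among the simplest operators for which this property is not understood are the bilateral weighted shifts

$$Te_n=w_ne_{n+1}\qquad(n\in\mathbb Z),$$

where $\{e_n\}$ is an orthonormal basis and $\{w_n\}$ is a bounded positive sequence. Salas [11, 12] described their hypercyclicity and supercyclicity in terms of the weights. The same problem for cyclicity is recorded as open by Shkarin [14, Problem 4.1] and by Gehér [6, Chapter 6]. The basic obstruction is due to Herrero [7]: if $T^*$ has an eigenvalue, then $T$ is not cyclic (see also [2, 13]).

The asymptotic classification of Sz.-Nagy and Foias [15] divides the problem naturally. Assume that $w_n\le1$. Then $T$ is of class $C_{1\cdot}$ (asymptotically non-vanishing) exactly when $\prod_{n\ge0}w_n>0$, and of class $C_{\cdot1}$ exactly when $\prod_{n<0}w_n>0$. In all other cases it is of class $C_{00}$. Gehér [6] used the isometric asymptote of $T^*$ to show that shifts of class $C_{\cdot1}$ are cyclic. In the class $C_{1\cdot}$ the asymptote does not decide the question, and the answer depends on the growth of

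$$p(n)=\log\|T^{-n}e_0\|=\sum_{j=1}^n\log\frac1{w_{-j}}.$$

The strongest earlier result that we know of in this class is the following. Its second half rests on Volberg's theorem on the logarithmic integral [16].

**Theorem 1.1** (Abakumov, Atzmon and Grivaux [1]). *Under suitable regularity assumptions on $p$, a contractive bilateral weighted shift of class $C_{1\cdot}$ is cyclic if $p(n)=o(\sqrt n)$, and it is not cyclic if $\sum p(n)/n^2=\infty$.*

This leaves a wide gap, which contains every $p(n)=n^\alpha$ with $1/2\le\alpha<1$. The case $w_{-n}=1-n^{-1/2}$ $(n\ge2)$, with all other weights equal to $1$, is posed as a problem in [14, Problem 4.2].

Our aim is to close the gap with a necessary and sufficient condition. We also characterize the cyclicity of $T^{-1}$. The two conditions differ, and this produces an invertible cyclic operator whose inverse is not cyclic. Section 2 contains the statements, and Section 3 contains the proofs.

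## 2. Statements of the main results

From now on $T$ is an invertible contractive bilateral weighted shift of class $C_{1\cdot}$. We extend $p$ to a nondecreasing Lipschitz function on $[0,\infty)$, for instance by linear interpolation, and denote a Lipschitz constant by $L$. Put

$$p^\sharp(r)=\sqrt r\int_0^r\frac{p(t)}{t^{3/2}}\,dt.$$

For $a>0$ let $\sigma_a$ be the solution on $[1,\infty)$ of

$$r\sigma'(r)=\max\Big\{\tfrac12\sigma(r),\ \sigma(r)-p(r)\Big\},\qquad\sigma(1)=a.\tag{2.1}$$

We call $p$ *regular* if $q\le p\le Cq$ for some concave function $q$ and some constant $C$. For the linear extension this holds if $w_{-1}\le w_{-2}\le\cdots$, and more generally if the sequence $\|T^{-n}e_0\|$ is submultiplicative.

**Theorem 2.1.** *Consider the following conditions:*

*(i) $T$ is not cyclic;*

*(ii) there is an $a>0$ such that $\sigma_a(r)=O(p^\sharp(r))$ as $r\to\infty$.*

*Then (i) implies (ii). If $p$ is regular, then (i) and (ii) are equivalent.*

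For the inverse no regularity is needed.

**Theorem 2.2.** *The operator $T^{-1}$ is cyclic if and only if $\liminf_{n\to\infty}p(n)/\sqrt n=0$. If this lower limit is positive, then $T$ is not cyclic either.*

The criterion of Theorem 2.1 is easy to evaluate in many cases.

**Corollary 2.3.**

*(i) If $p(n)/\sqrt n$ has a limit in $[0,\infty]$, then $T$ is cyclic if and only if this limit is $0$.*

*(ii) If $p$ is regular and $\liminf p(n)\log n/\sqrt n=0$, then $T$ is cyclic.*

Thus, for weights that do not oscillate, the threshold is $\sqrt n$, far below quasianalytic growth. In particular, the shift in [14, Problem 4.2] is not cyclic on $\ell^2(\mathbb Z)$, and hence not cyclic on $\ell^s(\mathbb Z)$ for $s\le2$.

Our last result shows that, for oscillating weights, condition (ii) of Theorem 2.1 cannot be replaced by the simpler condition of Theorem 2.2.

**Theorem 2.4.** *There is an invertible contractive bilateral weighted shift of class $C_{1\cdot}$, with $p$ concave, such that $T^{-1}$ is cyclic and $T$ is not.*

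The question whether the inverse of an invertible cyclic operator must be cyclic is an old one. We believe that it goes back to J. A. Deddens, and we know of no earlier counterexample.

Several ideas in the proofs come from earlier work. Lemma 3.1 is a variant of the usual Baire category criterion (compare [14]). Lemma 3.3 uses Carleman's differential inequality [4]. The integral defining $p^\sharp$ is familiar from the work of Nikolski [10] and of Matsaev and Mogulskii [9] on division of analytic functions, and Lemma 3.5 is in that spirit. Studying successive truncations of a Fourier series on circles approaching $\mathbb T$ is a technique from the theory of asymptotically holomorphic functions [3, 5]. Standard facts about Hardy spaces and the Phragmén–Lindelöf principle can be found in [8].

## 3. Proofs

### 3.1. Preliminaries

Let $m$ be normalized Lebesgue measure on $\mathbb T$, and put $p(t)=0$ for $t<0$. Let $\mathcal H_p$ be the space of all $f=\sum f_nz^n\in L^2(m)$ with

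$$\|f\|^2=\|f\|_{(p)}^2=\sum_{n\in\mathbb Z}e^{2p(-n)}|f_n|^2<\infty.$$

The map $T^ne_0\mapsto z^n$ is a similarity between $T$ and multiplication by $z$ on $\mathcal H_p$, and we identify these operators. Under the pairing $\sum f_ng_{-n}$, the dual space consists of the formal series $g$ with

$$\|g\|_*^2=\sum e^{-2p(n)}|g_n|^2<\infty.$$

If $q\le p+\mathrm{const}$, then $\mathcal H_p$ embeds continuously and densely in $\mathcal H_q$. So non-cyclicity on $\mathcal H_q$ implies non-cyclicity on $\mathcal H_p$.

We write

$$\eta(r)=\frac{p(r)}{\sqrt r},\qquad I(r)=\frac{p^\sharp(r)}{\sqrt r},\qquad x_a(r)=\frac{\sigma_a(r)}{\sqrt r},\qquad v_a(r)=\frac{\sigma_a(r)}r.$$

Equation (2.1) is equivalent to either of

$$rx_a'=(x_a/2-\eta)_+,\qquad rv_a'=-\min\{v_a/2,\ p/r\}.\tag{3.1}$$

Hence $x_a$ is nondecreasing, $v_a$ is nonincreasing, and

$$v_a(N)\ge\frac a{\sqrt r}-\frac{p(N)}r\qquad(1\le r\le N).\tag{3.2}$$

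The right side of (2.1) is Lipschitz in $\sigma$ and nonincreasing in $p$, so the comparison principle applies. Multiplying $p$ and $a$ by a constant multiplies $\sigma_a$ by the same constant. Consequently

$$\sigma_{ta}\le t\sigma_a\qquad(0<t\le1),\tag{3.3}$$

and condition (ii) of Theorem 2.1 is preserved when $p$ is increased or multiplied by a positive constant.

Let $S=T^{\pm1}$. We call $Q$ *admissible* for $S$ if it is a polynomial in $z^{\pm1}$, with the same sign, whose constant term is $1$. Put

$$\delta(S)=\inf\big\{(\|f-1\|^2+\|Qf\|^2)^{1/2}: f\in\mathcal H_p,\ Q\text{ admissible}\big\}\le1.$$

The infimum does not change if $f$ is restricted to trigonometric polynomials.

**Lemma 3.1.** *If $S$ is cyclic, then $\delta(S)=0$. The converse holds if $\liminf p(n)/n=0$.*

*Proof.* Let $f_0$ be cyclic, and choose a polynomial $P$ such that $f=P(S)f_0$ is close to $1$. The orbit of $f$ spans the closure of the range of $P(S)$, which is invariant under $S^{-1}$. Hence $\|f-SR(S)f\|$ can be made arbitrarily small by a suitable polynomial $R$. This gives $\delta(S)=0$.

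Conversely, let $f_j\to1$ and $Q_jf_j\to0$ with admissible $Q_j$. For each $k$, the set of those $f$ for which $\|S^{-1}f-R(S)f\|<1/k$ for some polynomial $R$ is open. It is dense, because for every trigonometric polynomial $\varphi$ it contains $\varphi f_j$ for large $j$. By Baire's theorem, the $S$-invariant subspace generated by a generic $f$ is also invariant under $S^{-1}$.

If $\liminf p(n)/n=0$, then no point evaluation is bounded on $\mathcal H_p$, so every $T-\lambda$ has dense range. The $G_\delta$ set of those $f$ for which $\{z^nf\}_{n\in\mathbb Z}$ spans $\mathcal H_p$ therefore contains all non-zero trigonometric polynomials. Thus a generic $f$ is cyclic. ∎

### 3.2. Necessary conditions for non-cyclicity

Put $p_S=p$ if $S=T$, and $p_S=0$ if $S=T^{-1}$. We first show that non-cyclicity produces entire functions of controlled growth.

**Proposition 3.2.** *Suppose that $B=1/\delta(S)<\infty$. There is a constant $C$ with the following property. Let $N$ be a large integer, and if $S=T^{-1}$ assume also that $p(5N)\le\sqrt N$. Then there is an entire function $G$ such that*

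$$|G(0)|\ge\tfrac12,\qquad\sum_{|n|\le N}e^{-2p(2n)}|G(n)|^2\le4B^2,\tag{3.4}$$

*and $\log|G(\lambda)|\le C\big(\sqrt N+p_S^\sharp(64N)\big)$ for $|\lambda|\le N$.*

*Proof.* Let $4^K\le4N<4^{K+1}$ and $n_k=\lceil p_S(8\cdot4^k)+3k+\log(24B)\rceil$. Define

$$E(\lambda)=\prod_{k=0}^K\left(\frac{\sin(e2^{-k}\sqrt\lambda)}{e2^{-k}\sqrt\lambda}\right)^{n_k},\qquad W=\sqrt N\sum_{k=0}^Ke\,2^{-k}n_k.$$

Then $E$ is entire, $E(0)=1$, and $|E(\lambda)|\le\exp(W\sqrt{|\lambda|/N})$. For $4^k\le j<4^{k+1}$ with $k\le K$ we have $|E(j)|\le e^{-n_k}$. Hence

$$\sum_{j=1}^{4N}|E(j)|e^{p_S(2j)}\le\frac1{4B}.\tag{3.5}$$

We have $W\ge\sqrt N$ and $W\ge n_K\ge p_S(8N)$, so $W\ge p(5N)$ in both cases. Comparing the terms of $W$ with integrals over $[8\cdot4^k,16\cdot4^k]$ gives $W\le C(\sqrt N+p_S^\sharp(64N))$.

For $S=T^{\pm1}$ set

$$\Gamma(\lambda)=E(\mp\lambda)e^{-W\lambda^2/N^2},\qquad\gamma=\sum_{|n|\le4N}\Gamma(n)z^n,\qquad Q=\sum_{0\le\pm n\le4N}\Gamma(n)z^n.$$

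The polynomial $Q$ is admissible, so the distance from $(1,0)$ to the graph of multiplication by $Q$ is at least $1/B$. By duality there is a $g$ with

$$\|g\|_*\le B,\qquad\|Qg\|_*\le B,\qquad(Qg)_0=1.$$

Write $\|y\|_{**}^2=\sum e^{-2p(2n)}|y_n|^2$. For $j\ge0$ we have $\|z^jg\|_{**}\le B$. Since $p(n+j)\le p(2n)+p(2j)$, we also have $\|z^{-j}g\|_{**}\le e^{p(2j)}B$. So (3.5) gives $\|\gamma g-Qg\|_{**}\le1/4$.

Now put

$$G(\lambda)=\sum_{|j|\le5N}g_j\Gamma(\lambda-j).$$

Here $|g_j|\le Be^W$, and $|\Gamma(t)|\le e^{-14W}$ for real $|t|\ge4N$. Therefore

$$|G(n)-(\gamma g)_n|\le11NBe^{-13W}\qquad(|n|\le N),$$

and (3.4) follows for large $N$. For $|\lambda|\le N$ we get $|G(\lambda)|\le11NBe^{(2+\sqrt6)W}\le e^{5W}$. ∎

Equation (2.1) enters through the next lemma.

**Lemma 3.3.** *For every $B$ there are $a,C>0$ such that, for all large $N$, each entire function satisfying (3.4) obeys $\sigma_a(N)\le C\log M(N)$. Here $M(r)=\max_{|\lambda|\le r}|G(\lambda)|$.*

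*Proof.* We first pass from the integers to the real axis. Let $t$ be real, $4\le|t|\le N/2$, and put $\rho=|t|/2$. Integrate

$$\frac{G(\lambda)e^{-(\lambda-t)^2/\rho}}{(\lambda-t)\sin\pi\lambda}$$

around a rectangle with horizontal sides $\operatorname{Im}\lambda=\pm\rho$, whose vertical sides pass through half-integers at distance between $\rho-1$ and $\rho$ from $t$. On this contour $|e^{-(\lambda-t)^2/\rho}/\sin\pi\lambda|=O(e^{-\rho})$. The residue theorem gives

$$G(t)=\sum_nG(n)\frac{\sin\pi(t-n)}{\pi(t-n)}e^{-(n-t)^2/\rho}+O\big(e^{-\rho}M(2|t|)\big),$$

where the sum runs over the integers inside the rectangle. The squares of the sine quotients have sum at most $1$. By (3.4) there is therefore a constant $C_1=C_1(B)\ge1$ such that

$$|G(t)|\le C_1e^{p(3t)}\quad\text{whenever}\quad\log M(2|t|)\le|t|/2.\tag{3.6}$$

There is an $r_0=r_0(B)\ge8$ such that $M(r_0)\ge e^2C_1$ whenever $N\ge r_0$. Indeed, otherwise the Schwarz lemma gives $|G(-n)|\ge1/4$ for $0\le n\le r_0/(8e^2C_1)$, which contradicts (3.4) if $r_0$ is large.

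Let $r_1$ be the largest $r\in[r_0,N]$ with $\log M(r)\ge r/4$, and put $r_1=r_0$ if there is no such $r$. Then (3.6) applies for $r_1\le|t|\le N/2$.

Take a smooth convex nondecreasing $\chi$ with $(s-1)_+\le\chi(s)\le s_+$, and set $u=\chi(\log(|G|/C_1))$. This function is smooth, nonnegative and subharmonic. Also $\max_{|\lambda|=r_1}u\ge cr_1$ with some $c=c(B)>0$. If $r_1\ge N/16$, we are done because $\sigma_a(N)\le aN$.

Suppose that $r_1<N/16$, and put

$$Y(t)=\Big(\int_{-\pi}^\pi u(e^{t+i\theta})^2\,d\theta\Big)^{1/2},\qquad t_0:=\log(2r_1)\le t\le\log(N/2).$$

Subharmonicity gives $Y(t_0)\ge c'r_1$ and $Y'\ge0$. Together with integration by parts and the Cauchy–Schwarz inequality, it also gives

$$YY''\ge\int u_\theta^2\,d\theta.$$

Write $q=p(3e^t)$. By (3.6), $u$ vanishes at $\theta=\pm\pi$, and $(u-q)_+$ vanishes at $\theta=0,\pm\pi$. Wirtinger's inequality bounds the last integral from below both by $Y^2/4$ and by $(Y-\sqrt{2\pi}\,q)_+^2$. Hence

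$$Y''\ge\max\{Y/4,\ Y-6q\}.$$

The first of these bounds shows that $e^{t/2}(Y'-Y/2)$ is nondecreasing. So $Y'-Y/2\ge-2D$, where $D=\frac14Y(t_0)e^{(t_0-t)/2}$. It follows that $Z=Y+Y'-D$ satisfies

$$Z'\ge\max\{Z/2,\ Z-6p(3e^t)\},\qquad Z(t_0)\ge\tfrac34c'r_1.$$

The function $6\sigma_a(3e^t)$ solves the corresponding equation, and its value at $t_0$ is at most $36ar_1$. For small $a=a(B)$, comparison and the convexity of $Y$ now give

$$6\sigma_a(3N/8)\le Z(\log(N/8))\le2Y(\log(N/2))\le6\log M(N).$$

Since $\sigma_a(N)\le3\sigma_a(3N/8)$, the proof is complete. ∎

*Proof of (i)⇒(ii) in Theorem 2.1.* If $\liminf p(n)/n>0$, then $\eta\to\infty$. For small $a$ the function $x_a$ is then bounded by (3.1), and (ii) holds.

Otherwise $\delta(T)>0$ by Lemma 3.1. Proposition 3.2 and Lemma 3.3 give

$$\sigma_a(N)\le C\big(\sqrt N+p^\sharp(64N)\big)$$

for all large $N$. This excludes $p\equiv0$, for which $\sigma_a(r)=ar$. Thus $\sqrt r=O(p^\sharp(r))$, and (ii) follows because $v_a$ is nonincreasing. ∎

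*Proof of the "if" part of Theorem 2.2.* Suppose that $\liminf p(n)/\sqrt n=0$ and that $T^{-1}$ is not cyclic. By Lemma 3.1, Proposition 3.2 and Lemma 3.3, there are $a$ and $C$ such that $\sigma_a(N)\le C\sqrt N$ for all large $N$ with $p(5N)\le\sqrt N$.

Given a small $\theta>0$, choose a large $N$ with $p(5N)\le\theta\sqrt N$. Taking $\sqrt r=2\theta\sqrt N/a$ in (3.2) yields $\sigma_a(N)\ge a^2\sqrt N/(4\theta)$. This is a contradiction if $\theta$ is small enough. ∎

### 3.3. The logarithmic integral near the constant function

The same differential equation limits how small a function close to $1$ can be.

**Proposition 3.4.** *Let $p$ be concave with $p(r)/\log r\to\infty$, and let $a>0$. There is an $\varepsilon>0$ such that, for every $N\ge1$ and every trigonometric polynomial $f=\sum_{n\ge-N}f_nz^n$ with $\|f-1\|_{(p/2)}<\varepsilon$,*

$$\int\log^+\frac1{2|f|}\,dm\le x_a(N)^2.$$

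*Proof.* We construct a test function in three steps and apply it in the fourth. No constant below depends on $N$ or $f$.

*Step 1: a kernel.* For $u>0$ put

$$\kappa(u)=\frac u2-\frac{u^2-1}4\log\Big|\frac{u+1}{u-1}\Big|,\qquad b(u)=\frac{\kappa(u)}u-\kappa'(u).$$

Direct calculation gives

$$\kappa'(u)=1-\frac u2\log\Big|\frac{u+1}{u-1}\Big|,\qquad b(u)=\frac{u^2+1}{4u}\log\Big|\frac{u+1}{u-1}\Big|-\frac12.$$

Thus $b\ge0$, $b(1/u)=b(u)$, and $b(u)=O(u^2)$ at $0$. In particular,

$$A:=2\int_0^\infty b(u)\max\{1,u^{-2}\}\,du<\infty.$$

For $u>1$ we have

$$\frac{\kappa(u)}u+\kappa'(u)=\sum_{i\ge1}\frac{u^{-2i}}{2i+1}\Big(\frac1{2i-1}-1\Big)\le0.\tag{3.7}$$

*Step 2: a finite product.* Put $c=\min\{1/4,1/(24A)\}$ and $\alpha=ca$. Let $\tau_0\ge\max\{1,24\alpha,2/\alpha\}$ be a parameter, to be fixed in Step 3, and put $\tau=\max\{\tau_0,\sqrt{7N}\}$.

Let $Z$ solve the equation in (2.1) on $[\tau_0^2,\infty)$, with $cp$ in place of $p$ and with $Z(\tau_0^2)=\alpha\tau_0$. By comparison, $Z\le c\sigma_a$. Define $X(t)=Z(t^2)/t$ for $t\ge\tau_0$, and $X(t)=\alpha$ for $0<t\le\tau_0$. Then $X$ is nondecreasing, and

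$$X(t)\le\alpha\max\{1,t/\tau_0\},\qquad X(\tau)\le\sqrt7\,c\,x_a(N).$$

The function $\psi=X/t-X'=-t(X/t)'$ is nonnegative. It equals $\alpha/t$ for $t<\tau_0$, and $\psi(t)\le2cp(t^2)/t^2$ for $t>\tau_0$.

Let $\nu$ be the measure $\frac t2X'(t)\,dt$ on $[\tau_0,\tau]$. Its density is at most $t$. Let $\{t_j\}$ consist of the points where $\nu([\tau_0,t])$ first reaches the values $1,2,\dots$, together with $\tau$ repeated $\lceil\tau X(\tau)/2\rceil$ times. Set

$$\Phi(\xi)=\prod_j\frac{t_j-\xi}{t_j+\xi}\,e^{2\xi/t_j}.$$

By construction,

$$\alpha+\sum_{t_j\le t}\frac2{t_j}\le3X(t)\qquad(t>0).\tag{3.8}$$

This has two consequences. First, $\sum t_j^{-3}=O(\alpha/\tau_0^2)$. So $\Phi\to1$ locally uniformly as $\tau_0\to\infty$, uniformly in $N$. Second, for $\xi\ge0$ the factors with $t_j\ge\xi$ have modulus at most $1$. Hence

$$e^{\alpha\xi}|\Phi(\xi)|\le e^{3\xi X(\xi)}\le Ce^{\xi^2/4}\qquad(\xi\ge0),\tag{3.9}$$

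with $C$ independent of $\tau_0$.

We claim that a much better estimate holds below $\tau$:

$$e^{\alpha\xi}|\Phi(\xi)|\le C(\tau_0)(2+\xi)^Ce^{Acp(\xi^2)}\qquad(0<\xi<\tau).\tag{3.10}$$

The logarithm of the modulus of the factor belonging to $t_j$ is

$$\frac{2\xi}{t_j}-g(t_j)=\frac{2\xi}{t_j}\,\kappa'(t_j/\xi),\qquad\text{where}\quad g(t)=\log\Big|\frac{t+\xi}{t-\xi}\Big|.$$

The points $t_j$ of the first kind divide $[\tau_0,\tau]$ into intervals of $\nu$-measure at most $1$. For these points, $\sum2\xi/t_j\le\int(2\xi/t)\,d\nu$. The function $g$ increases up to $\xi$ and decreases afterwards. So on all but one of the intervals, $\int g\,d\nu$ is at most the value of $g$ at the endpoint nearer to $\xi$, and these endpoints are distinct points $t_j$. The remaining interval contributes $O(\log(2+\xi))$, by the bound on the density of $\nu$.

Since $\kappa'(\tau/\xi)<0$, we conclude that

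$$\log|\Phi(\xi)|\le\xi\int_0^\tau\kappa'(t/\xi)X'(t)\,dt+\xi\kappa'(\tau/\xi)X(\tau)+C\log(2+\xi).$$

Substitute $X'=X/t-\psi$ and integrate the term containing $X/t$ by parts. This gives

$$\alpha\xi+\xi\int_0^\tau\kappa'(t/\xi)X'(t)\,dt=\xi\int_0^\tau b(t/\xi)\psi(t)\,dt+\xi X(\tau)\frac{\kappa(\tau/\xi)}{\tau/\xi}.$$

By (3.7), the two terms containing $X(\tau)$ have a nonpositive sum. The part $t<\tau_0$ of the last integral contributes $O(\alpha\tau_0)$. By concavity, the rest contributes at most

$$2c\int_0^\infty b(u)u^{-2}p(\xi^2u^2)\,du\le Acp(\xi^2).$$

This proves (3.10).

*Step 3: a Laplace transform.* On the plane slit along the negative axis put

$$G_0(\lambda)=\left(\frac{\sinh(\alpha\sqrt\lambda/4)}{\alpha\sqrt\lambda/4}\right)^4,\qquad G(\lambda)=G_0(\lambda)\Phi(\sqrt\lambda).$$

Define $\mu$ by $2\sqrt\mu=\alpha+\sum2/t_j$. By (3.8), $\mu\le\frac94X(\tau)^2\le x_a(N)^2$. Moreover,

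$$|G(\lambda)|\le C_2(1+|\lambda|)^{-2}e^{2\sqrt\mu\operatorname{Re}\sqrt\lambda},$$

where $C_2$ depends only on $\alpha$. For $\operatorname{Re}\zeta>0$ let

$$\Gamma(\zeta)=\int_0^\infty G(\lambda)e^{-\lambda\zeta}\,d\lambda.$$

Turn the path of integration to the ray $\arg\lambda=-2\arg\zeta$. On this ray $\operatorname{Re}(2\sqrt{\mu\lambda}-\lambda\zeta)\le\mu\operatorname{Re}(1/\zeta)$. Hence

$$|\Gamma(\zeta)|\le C_2e^{\mu\operatorname{Re}(1/\zeta)}.\tag{3.11}$$

The same representation shows that $\Gamma$ extends continuously to the points $iy\ne0$, with

$$\Gamma(iy)=-\int_0^\infty G_0(-t)\,\Phi(-i\operatorname{sgn}(y)\sqrt t)\,e^{ity}\,dt.$$

We compare $\Gamma$ with the harmonic function

$$U(\zeta)=-\int_0^\infty G_0(-t)e^{-t\bar\zeta}\,dt,\qquad|U|\le C_2.$$

Since $G_0\ge0$ on the real line, we have $U(1)<0$ and $\beta:=\int_0^\infty G_0(\lambda)e^{-\lambda}\,d\lambda>0$. Recall that $\Phi\to1$ as $\tau_0\to\infty$, that $|\Phi|=1$ on the imaginary axis, and that (3.9) holds. By dominated convergence we can fix $\tau_0$ so that, for every $N$,

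$$\Gamma(1)\ge\beta/2,\qquad|\Gamma(iy)-U(iy)|\le\beta/4\quad(y\ne0).\tag{3.12}$$

*Step 4: conclusion.* Suppose that the asserted inequality fails for $f$. Choose a bounded function $\varphi$ with $0\le\varphi\le\log^+(1/(2|f|))$ and $\int\varphi\,dm=\mu$. Define $\zeta(z)$ in the unit disc by

$$\frac1{\zeta(z)}=\frac1\mu\int\frac{t+z}{t-z}\,\varphi(t)\,dm(t).\tag{3.13}$$

Then $\zeta(0)=1$ and, by Harnack's inequality, $\operatorname{Re}\zeta(z)\ge(1-|z|)/(1+|z|)$. By (3.11), the function $\Theta=\Gamma\circ\zeta$ belongs to $H^\infty$, and $|\Theta|\le C_2e^\varphi$ a.e. on $\mathbb T$.

Cauchy's estimates show that the $n$th Taylor coefficient of $e^{-\lambda\zeta(z)}$ has modulus at most $\min\{1,3^ne^{-\lambda/2}\}$. Let $1\le n\le N$, and split the integral defining $\Gamma$ at $\lambda=6n$. Using (3.10) on the first part and (3.9) on the second, we obtain

$$|\Theta_n|\le Cn^Ce^{p(n)/4}.$$

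Thus $\sum_{n\le N}e^{-p(n)}|\Theta_n|^2$ is bounded independently of $N$, and

$$\int f\Theta\,dm=\sum_{0\le n\le N}f_{-n}\Theta_n=\Gamma(1)+O(\varepsilon).$$

On the other hand, $\int f\,(U\circ\zeta)\,dm=U(1)+O(\varepsilon)$. Almost everywhere on $\{\varphi=0\}$, the boundary value of $\zeta$ is purely imaginary and non-zero, so $|\Theta-U\circ\zeta|\le\beta/4$ there. The set $\{\varphi>0\}$ lies in $\{|f|<1/2\}$ and has measure at most $4\varepsilon^2$. On it, both $|f\Theta|$ and $|f\,(U\circ\zeta)|$ are at most $C_2$. Therefore

$$\Gamma(1)\le U(1)+\beta/4+O(\varepsilon).$$

For small $\varepsilon$ this contradicts (3.12). ∎

*End of the proof of Theorem 2.2.* Suppose that $\liminf p(n)/\sqrt n>0$. By the embedding noted in §3.1, we may assume that $p(r)=c\min\{r,\sqrt r\}$ with $c>0$. Then $x_c\equiv c$. By Proposition 3.4, every trigonometric polynomial $f$ close enough to $1$ satisfies

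$$\int\log|f|\,dm\ge-c^2-\log2.$$

If $Q$ is admissible for $T$ or for $T^{-1}$, then $\int\log|Q|\,dm\ge0$. Jensen's inequality gives $\|Qf\|\ge e^{-c^2}/2$. By Lemma 3.1, neither operator is cyclic. ∎

### 3.4. Sufficiency of the criterion

In general $x_a$ is unbounded, so the preceding argument does not apply. We shall instead absorb the small values of $f$, one scale at a time, by means of the following functions.

**Lemma 3.5.** *Let $\alpha\ge1$ and $\mu>0$. Let $q\ge0$ be bounded and continuous on $[\alpha,\infty)$, and assume that*

$$\frac1\pi\int_\alpha^\infty\frac{q(t)}{t^{3/2}}\,dt\ge2\sqrt\mu+\frac{\log(4\alpha)}{\sqrt\alpha}.$$

*Then there is a holomorphic function $K$ on the right half-plane such that*

$$|K(\zeta)-1|\le\frac1\alpha\sup_{t\ge\alpha}e^{q(t)-t\operatorname{Re}\zeta},\qquad|K(\zeta)|\le2e^{\sup q-\mu\operatorname{Re}(1/\zeta)}.$$

*Proof.* Let $F$ be the outer function in the right half-plane with $|F(iy)|=e^{q(\alpha+y^2)}$ and $F(\sqrt\alpha)>0$. Then

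$$\log F(\sqrt\alpha)=\frac{\sqrt\alpha}\pi\int_\alpha^\infty\frac{q(t)\,dt}{t\sqrt{t-\alpha}}\ge2\sqrt{\mu\alpha}+\log(4\alpha).$$

So there is an $X\ge2\sqrt\mu$ for which

$$\Omega(\xi)=F(\xi)(\xi+\sqrt\alpha)^{-2}e^{-X\xi}$$

satisfies $\Omega(\sqrt\alpha)=1$. Define

$$K(\zeta)=1+\frac1{2\pi i}\int_{-i\infty}^{i\infty}\Omega(\xi)\,e^{(\xi^2-\alpha)\zeta}\,\frac{2\xi\,d\xi}{\xi^2-\alpha}.$$

The substitution $t=\alpha-\xi^2$ gives the first estimate. In particular, $|K|\le2e^{\sup q}$.

For small $\zeta>0$, move the path to the line $\operatorname{Re}\xi=X/(2\zeta)$. The residue at $\sqrt\alpha$ cancels the term $1$, and we obtain $K(\zeta)=O(e^{-X^2/(4\zeta)})$. Thus $K(1/\omega)$ is bounded in the right half-plane and is $O(e^{-\mu\omega})$ on the positive axis. The Phragmén–Lindelöf principle gives the second estimate. ∎

Now assume condition (ii) of Theorem 2.1, with $p$ regular. By the remarks in §3.1, we may replace $p$ by the concave minorant in the definition of regularity. So let $p$ be concave. Then

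$$s(r)=p(r)/r$$

is nonincreasing and bounded by $L$. By (3.3) we may fix $a$ so that $x:=x_a\le I/8$ on $[1,\infty)$. We also write $v=v_a$.

We record three consequences.

First, $I(N)\le4\sqrt{Lp(N)}$, and (3.2) shows that $p$ cannot be bounded. For large $N$, either $p(N)\ge a\sqrt N/2$, or we may take $\sqrt r=2p(N)/a$ in (3.2). In both cases we get

$$p(N)\ge cN^{1/3}\qquad(N\text{ large}).\tag{3.14}$$

Second, (3.1) gives $rx'\ge x/2-\eta$. Hence

$$\int_1^rx(t)\,\frac{dt}t\le2x(r)+2I(r)\le3I(r),\tag{3.15}$$

and in particular $I(r)\to\infty$.

Third, $I(r)/\sqrt r=\int_0^1s(rt)t^{-1/2}\,dt$ is nonincreasing and lies between $2s(r)$ and $2L$. So the numbers $\beta_\ell$ defined by $I(\beta_\ell)=2^\ell$ satisfy

$$\beta_{\ell+1}\ge4\beta_\ell,\qquad\beta_\ell\ge4^\ell/(2L)^2.$$

Let $D_0$ be large and put $D_k=4^kD_0$. Define $N_k$ by $p(N_k)=D_k$. Then $N_{k+1}\ge4N_k$, and $N_k\le CD_k^3$ by (3.14). Let $\ell(j)$ be the index $\ell$ for which $\beta_\ell\le N_j<\beta_{\ell+1}$, and put

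$$\alpha_j=\beta_{\ell(j)-1},\qquad\lambda_j=2^{-\ell(j)}x(N_j),\qquad\Lambda_\ell=\sum_{\ell(j)=\ell}\lambda_j.$$

**Lemma 3.6.** *We have $\Lambda_\ell\le12$, and $\sum_j1/\alpha_j\to0$ as $D_0\to\infty$. For every $k$,*

$$\sum_{j>k}\lambda_j\,s(\max\{N_k,\alpha_j\})\le100\,s(N_k).$$

*Proof.* Since $v$ is nonincreasing, $x(N_j)\le2\int_{N_j/4}^{N_j}x(t)\,dt/t$. These intervals do not overlap, so (3.15) gives $\Lambda_\ell\le12$. As $x\ge a$, there are at most $12\cdot2^\ell/a$ indices $j$ with $\ell(j)=\ell$. The lower bound for $\beta_\ell$ now gives the second assertion.

In the last sum, the indices with $\ell(j)\le\ell(k)+1$ contribute at most $24s(N_k)$. For $\ell\ge\ell(k)+2$, the indices with $\ell(j)=\ell$ contribute $\Lambda_\ell s(\beta_{\ell-1})$. We distinguish two kinds of such $\ell$.

If $s(\beta_{\ell+1})\le s(\beta_{\ell-1})/2$, the contribution is at most $24\big(s(\beta_{\ell-1})-s(\beta_{\ell+1})\big)$. These terms add up to at most $48s(N_k)$.

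Suppose instead that $s_0:=s(\beta_{\ell-1})<2s(\beta_{\ell+1})$. Then

$$2^{\ell-1}=I(\beta_\ell)-I(\beta_{\ell-1})\le2s_0\sqrt{\beta_\ell},\qquad2^{\ell+1}=I(\beta_{\ell+1})\ge s_0\sqrt{\beta_{\ell+1}}.$$

It follows that $\beta_{\ell+1}\le64\beta_\ell$, so at most three indices $j$ have $\ell(j)=\ell$. It also follows that $s_0\le2^\ell/\sqrt{\beta_\ell}$, and that on $[\beta_\ell,\beta_{\ell+1}]$

$$\eta\ge\tfrac12s_0\sqrt{\beta_\ell}\ge2^{\ell-3}\ge x/2.$$

By (3.1), $x$ is constant on this interval. Therefore

$$\Lambda_\ell s_0\le3v(\beta_\ell)\le6\big(v(\beta_\ell)-v(\beta_{\ell+1})\big),\qquad v(\beta_\ell)\le2s(\beta_\ell)\le2s(N_k).$$

Since $v$ is nonincreasing, these terms add up to at most $12s(N_k)$. ∎

With these tools we can finish the proof of the main theorem.

*Proof of (ii)⇒(i) in Theorem 2.1.* We keep the preceding notation. We first take $D_0$ sufficiently large, and then $\varepsilon>0$ sufficiently small. By Lemma 3.1, it suffices to derive a contradiction from

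$$h=Qf,\qquad Q(0)=1,\qquad\|f-1\|<\varepsilon,\qquad\|h\|<\varepsilon,$$

where $f$ is a trigonometric polynomial and $Q$ is a polynomial in $z$.

*The circles.* Put $\theta=\min\{1,1/L\}/30000$, and define

$$y_k=3\theta\sum_{j>k}\lambda_j\,s(\max\{N_k,\alpha_j\}),\qquad r_k=e^{-y_k}.$$

By Lemma 3.6, $y_k\le\frac1{100}\min\{1,s(N_k)\}$. Hence

$$r_k^{-n}\le e^{p(n)/100}\qquad(0\le n\le N_k).\tag{3.16}$$

The definition of $y_k$ also gives

$$y_k-y_j\ge3\theta\lambda_j\,s(\max\{N_k,\alpha_j\})\qquad(j>k).\tag{3.17}$$

Finally, $y_k\ge3\theta\lambda_{k+1}s(N_{k+1})\ge cN_{k+1}^{-3/2}$, because $\lambda_{k+1}\ge a/I(N_{k+1})$. So both $N_k$ and $1/y_k$ are bounded by a fixed power of $D_k$.

Let $f^{(k)}$ and $h^{(k)}$ be obtained from $f$ and $h$ by deleting the terms $z^n$ with $n<-N_k$. By (3.16) and the Cauchy–Schwarz inequality, for $k\ge1$ we have on $|z|=r_k$

$$\begin{gathered}|f^{(k-1)}|,\ |h^{(k-1)}|\le e^{0.02D_{k-1}},\\|f^{(k)}-f^{(k-1)}|,\ |h^{(k)}-h^{(k-1)}|\le e^{-0.98D_{k-1}}.\end{gathered}\tag{3.18}$$

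*The multipliers.* For $j\ge1$ put

$$\mu_j=\big(\theta x(N_j)/20\big)^2,\qquad q_j=\theta\lambda_j\min\{p,D_j\}.$$

By (3.16), $\|f^{(j)}(r_jz)-1\|_{(p/2)}<\varepsilon$. Apply Proposition 3.4 with $\theta a/20$ in place of $a$, and use (3.3). We obtain a function $\varphi_j$ on $\mathbb T$ with

$$\varphi_j(z)\ge\log^+\frac1{2|f^{(j)}(r_jz)|},\qquad\int\varphi_j\,dm=\mu_j.$$

Define $\zeta_j$ by (3.13), using $\varphi_j$ and $\mu_j$.

We have

$$\int_{\alpha_j}^\infty q_j(t)t^{-3/2}\,dt\ge\theta\lambda_j2^{\ell(j)-1}=\theta x(N_j)/2.$$

Since $x\ge a$ and $\alpha_j$ is large, Lemma 3.5 applies to $\alpha_j$, $\mu_j$ and $q_j$. Let $K$ be the resulting function, and put $K_j(z)=K(\zeta_j(z/r_j))$. This function is bounded and holomorphic in $|z|<r_j$. As $\lambda_j\le1/4$ and $q_j(t)\le t$, it satisfies

$$|K_j(0)-1|\le1/\alpha_j,\qquad|K_j|\le e^{D_j/100}|f^{(j)}|\quad\text{a.e. on }|z|=r_j.\tag{3.19}$$

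Let $k<j$ and $|z|\le r_k$. Harnack's inequality and (3.17) give

$$\operatorname{Re}\zeta_j(z/r_j)\ge(y_k-y_j)/3\ge\theta\lambda_j\,s(\max\{N_k,\alpha_j\}).$$

Hence $q_j(t)\le t\operatorname{Re}\zeta_j(z/r_j)$ for $t\ge\max\{N_k,\alpha_j\}$. The first estimate of Lemma 3.5 now yields

$$\log|K_j(z)|\le\begin{cases}1/\alpha_j&\text{if }\alpha_j>N_k,\\1/\alpha_j+\theta\lambda_jD_k&\text{if }\alpha_j\le N_k.\end{cases}$$

The second case occurs only for $\ell(j)\in\{\ell(k),\ell(k)+1\}$.

Choose $k^*\ge1$ so that $f^{(k^*)}=f$ and $h^{(k^*)}=h$, and set $M_k=\prod_{k<j\le k^*}K_j$. Lemma 3.6 and (3.19) imply

$$|M_k|\le e^{D_k/100}\quad\text{on }|z|\le r_k,\qquad|M_0(0)|\ge1/2.\tag{3.20}$$

*The descent.* Put $E_k=h^{(k)}-Qf^{(k)}$. We prove by downward induction on $k$ that

$$|M_kE_k|\le e^{-D_k/2}\quad\text{on }|z|=r_k.\tag{3.21}$$

For $k=k^*$ this is clear, since $E_{k^*}=0$. Assume (3.21) for some $k\ge1$, and write $D=D_{k-1}$. We use the identity

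$$f^{(k)}E_{k-1}=f^{(k-1)}E_k+\big(f^{(k)}h^{(k-1)}-f^{(k-1)}h^{(k)}\big),$$

in which the last term does not involve $Q$. By (3.18)–(3.21), almost everywhere on $|z|=r_k$,

$$\begin{aligned}|M_{k-1}E_{k-1}|&\le e^{0.04D}\,|M_kf^{(k)}E_{k-1}|\\&\le e^{0.04D}\big(e^{0.02D-2D}+2e^{0.04D-0.96D}\big)\le e^{-0.8D}.\end{aligned}$$

The function $z^{\lfloor N_{k-1}\rfloor}M_{k-1}E_{k-1}$ is bounded and holomorphic in $|z|<r_k$. By the maximum principle and (3.16), $|M_{k-1}E_{k-1}|\le e^{-0.79D}$ on $|z|=r_{k-1}$. This completes the induction.

On $|z|=r_0$ we have $f^{(0)}=1+O(\varepsilon)$ and $h^{(0)}=O(\varepsilon)$, with constants depending on $D_0$. Since $Qf^{(0)}=h^{(0)}-E_0$, it follows that

$$|M_0Q|\le O(\varepsilon)+2e^{-D_0/2}<1/2$$

on this circle. But $|M_0(0)Q(0)|\ge1/2$ by (3.20). This contradicts the maximum principle. ∎

### 3.5. The corollary and the example

*Proof of Corollary 2.3.* (i) If the limit is positive, apply Theorem 2.2. If it is zero, then for any $a>0$ and all large $r$,

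$$\inf v_a\ge\frac a{\sqrt r}-\int_r^\infty\frac{p(t)}{t^2}\,dt>0.$$

So $\sigma_a(r)\ge cr$, whereas $p^\sharp(r)=o(r)$. By Theorem 2.1, $T$ is cyclic.

(ii) We may replace $p$ by a comparable concave majorant. Let $r\to\infty$ along a sequence on which $\eta(r)\log r\to0$, and put $R=r^3$. By concavity and (3.1),

$$v_a(R)\ge\frac{a-2\eta(r)\log r}{\sqrt r},\qquad\frac{p^\sharp(R)}R\le\frac{2L}r+\frac{2\eta(r)}{\sqrt r}=o(r^{-1/2}).$$

Thus condition (ii) of Theorem 2.1 fails for every $a$. ∎

*Proof of Theorem 2.4.* For numbers $\rho_k\ge1$ to be chosen below, put

$$\eta_0(r)=\sqrt r,\qquad\eta_k(r)=\frac1k\Big(\frac{\rho_k}{\sqrt r}+\frac{\sqrt r}{\rho_k}\Big)\quad(k\ge1),\qquad p(r)=\sqrt r\,\inf_{k\ge0}\eta_k(r).$$

The function $p$ is an infimum of increasing affine functions. It is concave, nondecreasing and Lipschitz, with $p(0)=0$. It belongs to the shift with weights $w_n=1$ $(n\ge0)$ and $w_{-n}=e^{p(n-1)-p(n)}$ $(n\ge1)$. We have $\eta(\rho_k^2)\le2/k$. So, provided that $\rho_k\to\infty$, the operator $T^{-1}$ is cyclic by Theorem 2.2.

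Consider the solution of $rx'=(x/2-\eta_k)_+$ on $(0,\infty)$ that equals a given $b>0$ near $0$. The function $v=x/\sqrt r$ satisfies

$$rv'\le-\min\{v/2,\ 1/(k\rho_k)\}.$$

So eventually $v\le2/(k\rho_k)$, and from then on $x$ is constant. Hence $x$ equals $b$ to the left of an interval $\rho_k^2J_k(b)$, and equals a finite number $F_k(b)$ to the right of it. By scaling, neither $F_k(b)$ nor the compact interval $J_k(b)\subset(0,\infty)$ depends on $\rho_k$. Put $b_0=1$, $b_k=F_k(b_{k-1})$ and $J_k=J_k(b_{k-1})$.

Let $R_0=1$, and suppose that $\rho_1,\dots,\rho_{k-1}$ have been chosen. The function $p_{k-1}(r)=\sqrt r\min_{i<k}\eta_i(r)$ is eventually affine with positive slope. So we can take $R_k>R_{k-1}+1$, to the right of all the intervals $\rho_i^2J_i$ with $i<k$, such that

$$\int_0^{R_k}\frac{p_{k-1}(t)}{t^{3/2}}\,dt\ge b_k,\qquad\eta_i\ge b_k\ \text{ on }[R_k,\infty)\quad(i<k).$$

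Then choose $\rho_k\ge kR_k$ so large that $\rho_k^2J_k\subset(R_k,\infty)$.

With these choices $p=p_{k-1}$ on $[0,R_k]$, and so $I(R_k)\ge b_k$. On $[R_k,R_{k+1}]$, every $\eta_i$ with $i\ne k$ is at least $b_k/2$. Therefore the solutions considered above fit together to give the solution $x_1$ of (3.1), and $x_1\le b_k\le I$ on $[R_k,R_{k+1}]$. Condition (ii) of Theorem 2.1 holds, and $T$ is not cyclic. ∎

## Summary

For invertible contractive bilateral weighted shifts of class $C_{1\cdot}$ we characterized the cyclicity of the inverse without further assumptions. We characterized the cyclicity of the shift itself whenever $\log\|T^{-n}e_0\|$ is comparable to a concave function. Comparing the two criteria gave an invertible cyclic operator with a non-cyclic inverse. By [6, Theorem 6.2], Theorem 2.1 also decides the cyclicity of a weighted shift on a rootless directed tree with branching index one and a single leaf, when its bilateral part belongs to the class treated here.

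The general problem is not completely solved. We do not know whether (ii) implies (i) in Theorem 2.1 for irregular $p$, and shifts of class $C_{00}$ are not covered.
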